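\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}

\begin{document}
\parskip5pt

\title[Symmetric Convolution Powers]{Symmetric Convolution Powers: \\ Maximal Estimates near $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Statement of results}

The Ces\`aro means of a Markov operator satisfy a maximal inequality of weak type $(1,1)$. The individual powers need not, even when the operator is self-adjoint. Whether they must do so when the operator is a symmetric convolution on an abelian group is an open problem.

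The problem arises in two settings. For measures on the integers it belongs to the study, begun by Bellow, Jones and Rosenblatt \cite{BJR}, of the almost everywhere convergence of convolution powers on $L^1$. For the cube $\{0,1\}^n$, Krause \cite[Remark 2.7]{Kr} raised the question whether the maximal function of the noise semigroup has a weak $(1,1)$ bound independent of $n$.

I fall short of deciding these questions, since the bounds below still grow. They show that the cost of the maximal function is essentially no more than the square root of the number of dyadic time scales involved, whatever the group and whatever the measure.

Throughout, $G$ is a countable abelian group with counting measure, $\mu$ is a probability measure on $G$ with $\mu(-x)=\mu(x)$, and $\mu^n$ is its $n$-th convolution power. The constants $C_\varepsilon$ depend upon $\varepsilon>0$ alone. Put
\[
\cN_N=\{k2^l : k,l\in\Z,\ 0\le k\le N,\ l\ge0\}.
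\]

\begin{theorem}\label{t1}
For $N\ge2$, $f\in\ell^1(G)$ and $\lambda>0$,
\[
\#\Big\{x:\sup_{n\in\cN_N}|\mu^n*f(x)|>\lambda\Big\}\le C_\varepsilon(\log N)^{1/2+\varepsilon}\lambda^{-1}\|f\|_1 .
\]
\end{theorem}

\noindent\emph{Remark}. The set $\cN_N$ contains every integer from $0$ to $N$.

Let $\Psi_\varepsilon(y)=y(\log\log(16+y))^{1/2+\varepsilon}$.

\begin{theorem}\label{t2}
For $f\in\ell^1(G)$ and $\lambda>0$,
\[
\#\Big\{x:\sup_{n\ge0}|\mu^n*f(x)|>\lambda\Big\}\le C_\varepsilon\sum_x\Psi_\varepsilon(|f(x)|/\lambda).
\]
\end{theorem}

\begin{theorem}\label{t3}
If $G$ is finite, $|G|\ge16$, then $f\mapsto\sup_n|\mu^n*f|$ has weak $(1,1)$ norm at most $C_\varepsilon(\log\log|G|)^{1/2+\varepsilon}$.

In particular, the maximal operator of the noise semigroup on $\{0,1\}^n$, $n\ge4$, has weak $(1,1)$ norm at most $C_\varepsilon(\log n)^{1/2+\varepsilon}$.
\end{theorem}

\begin{theorem}\label{t4}
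Let $G$ act by measure-preserving maps $T_g$ on a probability space, and write $\mu f=\sum_g\mu(g)f\circ T_g$. If $\Psi_\varepsilon(|f|)$ is integrable for some $\varepsilon>0$, then each of the sequences $\mu^{2n}f$ and $\mu^{2n+1}f$ converges almost everywhere.
\end{theorem}

No moment, monotonicity or smoothness condition is placed upon $\mu$ in any of these theorems.

\section{Background}

Let $P$ be a positive operator that contracts both $L^1$ and $L^\infty$. The following results, of Hopf \cite{Ho} and of Stein \cite{St} respectively, will be used.

\begin{known}\label{hopf}
The set on which $\sup_n(n+1)^{-1}\sum_{k\le n}P^k|f|$ exceeds $\lambda$ has measure at most $\lambda^{-1}\|f\|_1$.
\end{known}

\begin{known}\label{stein}
If $P$ is self-adjoint and $f\in L^2$, then $P^{2n}f$ converges almost everywhere.
\end{known}

Rota's martingale representation \cite{Ro} extends Theorem \ref{stein} to $L\log L$. An example of Ornstein \cite{Or} shows that it does not extend to $L^1$.

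On the integers, convergence in $L^1$ is known for strictly aperiodic measures that are symmetric and unimodal \cite{BJR}, or that have mean zero and a finite second moment \cite{BC}. Further classes, defined by regularity conditions, are treated by Wedrychowicz \cite{We} and Cuny \cite{Cu}. On the cube, Harrow, Kolla and Schulman \cite{HKS} and Krause \cite{Kr} obtained dimension-free maximal inequalities in $L^p$, $p>1$.

The endpoint result closest to Theorem \ref{t3} in form is due to Spector and Stockdale \cite{SS}.

\begin{known}
The heat maximal operator on $\mathbb R^n$ has weak $(1,1)$ norm $O(\log(1+n))$.
\end{known}

Their logarithm comes from adding $L^2$ estimates over dyadic scales. For the Gaussian kernel it can be removed; see \cite[Theorems B and C]{Leb}.

A Gaussian average of a positive function has a semi-convex logarithm. This is Hamilton's inequality \cite{Ha}, which Eldan and Lee \cite{EL} put to use in $L^1$. A general random walk makes jumps, and there is no chain rule with which to localise such an inequality. Lemma \ref{l4} supplies a substitute, derived from the exchangeability of the steps. The exchangeability is also behind Lemma \ref{l2}, which adapts the doubling argument of Bollob\'as and Thomason \cite{BT}, and Lemma \ref{l3}, which is in the spirit of the Efron--Stein inequality \cite{ES}.

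Two further standard facts are needed. If $V$ is a contraction of a Hilbert space and the $p_j$ are polynomials, then the dilation theorem of Sz.-Nagy \cite{SN} gives
\begin{equation}\label{nagy}
\sum_j\|p_j(V)d\|^2\le\|d\|^2\sup_{|z|=1}\sum_j|p_j(z)|^2 .
\end{equation}
If $(E,E')$ is a uniformly chosen pair of disjoint $j$-element subsets of an $n$-element set, then the eigenvalues of the Kneser graph \cite{Lo} give, for real $g$,
\begin{equation}\label{kneser}
\operatorname{Cov}(g(E),g(E'))\le j(n-j)^{-1}\operatorname{Var}g(E).
\end{equation}

\section{Proof of Theorem \ref{t1}}

By approximation we may suppose that $f\ge0$, that $f$ and $\mu$ have finite support, and that $n$ runs over a finite subset of $\cN_N$. Treating odd $n$ by means of $\mu*f$, we may replace $\mu$ by $\mu^2$. The operator $Pg=\mu*g$ then has a Fourier multiplier $\omega$ with values in $[0,1]$.

Put $u_n=P^nf$, $m=\|f\|_1$ and $D=\log N$. By scaling and summing over dyadic levels it is enough to bound the size of
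\[
S=\{x:1<\max_nu_n(x)\le2\}.
\]
For $x\in S$ let $\tau(x)\in\cN_N$ be a time at which the maximum is attained.

We may take $\varepsilon$ small and $N$ large in terms of $\varepsilon$. Let $K$ be the least power of two exceeding $D^\varepsilon$. The constant implied by $\ll$ is absolute unless otherwise indicated. The notation $Y\lesssim Z$ means $Y\le C_\varepsilon K^cZ$ with $c$ absolute.

Give a starting point $X_0$ the weight $f(X_0)$, and let the steps $\xi_1,\xi_2,\dots$ be independent with law $\mu$. This defines a measure $\bP$ of mass $m$ on paths, with integral $\bE$. For $X_n=X_0+\xi_1+\dots+\xi_n$ we have $\bP(X_n=x)=u_n(x)$.

Let $A_n$ denote averaging over the permutations of $\xi_1,\dots,\xi_n$. The $A_n$ are decreasing orthogonal projections of $L^2(\bP)$. Since $G$ is abelian, these permutations leave $X_n$ unchanged.

With $R=10^4$, define
\[
\zeta=\min\{n\ge0:u_n(X_n)\le R\},\qquad w_n(x)=\bP(\zeta\le n,\ X_n=x).
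\]
Where $u_n\le R$ we have $w_n=u_n$. Elsewhere $w_n=Pw_{n-1}$, with $w_{-1}=0$. By induction
\begin{equation}\label{w}
w_n\le\min(u_n,R).
\end{equation}
We call $n-\zeta$ the \emph{age} of the path at time $n$. The first of four preparatory lemmas disposes of the old paths.

\begin{lemma}\label{l1}
Let $0<\theta<1/2$. All but $O_\theta(m)$ points $x$ satisfy $u_n(x)\le1$ for $n<1/\theta$, and
\[
\bP(\zeta\le(1-\theta)n,\ X_n=x)\le10^{-3}\quad\text{for all }n.
\]
\end{lemma}

\noindent\emph{Proof of Lemma \ref{l1}}. Markov's inequality deals with any bounded range of $n$. For $i$ large in terms of $\theta$ put $k_i=\lfloor(1+\theta/4)^i\rfloor$ and $l_i=k_{i+1}-k_i$. If $k_{i+1}\le n<k_{i+2}$, then $(1-\theta)n\le k_i$, and the quantity to be estimated is at most
\[
P^{n-k_i}w_{k_i}\le l_{i+1}^{-1}\sum_{k_{i+1}\le j<k_{i+2}}u_j+g_i,\qquad g_i=\sum_{k_{i+1}\le j<k_{i+2}}|(1-P)P^{j-k_i}w_{k_i}|.
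\]
Theorem \ref{hopf} controls the first term. Since $l^2(1-\omega)^2\omega^{2l}\ll1-\omega^{2l}$, it follows from \eqref{w} that
\[
\|g_i\|_2^2\ll\|w_{k_i}\|_2^2-\|P^{l_i}w_{k_i}\|_2^2\le\|w_{k_i}\|_2^2-\|w_{k_{i+1}}\|_2^2+2R\,\bP(k_i<\zeta\le k_{i+1}).
\]
Hence $\sum\|g_i\|_2^2\ll m$, and Chebyshev's inequality finishes the proof.

The next lemma shows that, with positive probability, the unordered steps determine the order of magnitude of the age.

\begin{lemma}\label{l2}
There are absolute constants $B\ge1$ and $0<\theta<1/2$ with the following property. Let $n\ge1/\theta$ and $1<u_n(x)\le2$. Put $\bP^*=\bP(\,\cdot\mid X_n=x)$ and $\gamma=n-\zeta$, and suppose that $\bP^*(\gamma\ge\theta n)\le10^{-3}$. Then there is a symmetric function $j_0\le n$ of $\xi_1,\dots,\xi_n$ for which
\[
\bP^*\big(j_0/(8B^2)\le\gamma+1\le j_0,\ \gamma<\theta n\big)\ge1/8 .
\]
\end{lemma}

\noindent\emph{Proof of Lemma \ref{l2}}. Put $\eta_i=\xi_{n+1-i}$. For $E\subset\{1,\dots,n\}$ let
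\[
M(E)=u_{n-|E|}\Big(x-\sum_{i\in E}\eta_i\Big),\qquad M_j=M(\{1,\dots,j\}).
\]
Thus $\gamma$ is the largest $j$ with $M_j\le R$. Under $\bP^*$ the $\eta_i$, $i\in E$, have density $M(E)/M_0$ with respect to $\mu^E$. Consequently $1/M(E)$ is a $\bP^*$-supermartingale as $E$ increases, even if each new index is chosen in the light of the steps already seen.

Let $\kappa_0$ and $\kappa$ be the first $j$ with $M_j>R$ and $M_j>R^2$ respectively, or $\infty$ if there is none. The supermartingale inequality gives $\bP^*(\gamma\ge\kappa)\le1/R$.

We show next that $\kappa$ is seldom much larger than $\kappa_0$. In this paragraph expectations and norms refer to independent $\eta_i$ of law $\mu$, for which $M_j$ is a martingale, and $j,k,B$ are powers of two. The supermartingale $Y_k=\min(M_k,R^2)$ has mean at most $2$. Put $d_k=Y_k-Y_{2k}$ for $k\le n$, with $Y_{2k}=0$ if $2k>n$. Then $\sum\|d_k\|^2\ll R^2$. Now $d_k$ is symmetric in the first $k$ variables, so its centred conditional expectations on $k/j$ disjoint blocks of length $j$ are orthogonal and of equal norm. Hence, for $Bj\le n$, the variables $W_j=\E(Y_{Bj}\mid\eta_1,\dots,\eta_j)-\E Y_{Bj}$ satisfy
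\[
\|W_j\|\le\sum_{k\ge Bj}(j/k)^{1/2}\|d_k\|,\qquad\sum_j\|W_j\|^2\ll R^2/B .
\]
The events $E_j=\{j/2<\kappa_0\le j\}$ are disjoint, with total probability at most $2/R$. Therefore
\[
\sum_{Bj\le n}\bP^*(E_j,\ \kappa>Bj)\le\sum_{Bj\le n}\E(\one_{E_j}Y_{Bj})\le4/R+O(RB^{-1/2}).
\]

Fix $B$ so that the last term is at most $5\cdot10^{-4}$, and take $\theta=(400B)^{-1}$. If $\gamma<n$, then $\kappa_0\le\gamma+1$. So, outside an event of $\bP^*$-probability $2\cdot10^{-3}$,
\begin{equation}\label{age}
\gamma<\theta n,\qquad\gamma+1\le\kappa\le2B(\gamma+1)\le n/100 .
\end{equation}

Define $\kappa'$ and $\kappa''$ in the same way as $\kappa$, using the sets $\{1,3,\dots,2j-1\}$ and $\{2,4,\dots,2j\}$, $j\le n/2$. Reveal the odd steps up to the time $\kappa'$, then the rest of the first $2\kappa'$ steps, then the others in order. This shows that $\bP^*(\gamma\ge2\kappa')\le1/R$, and the same holds for $\kappa''$. Hence
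\begin{equation}\label{double}
\kappa\le4B\min(\kappa',\kappa'')
\end{equation}
outside an event of probability $3\cdot10^{-3}$.

Now condition on the unordered steps. Let $j_0$ be the least conditional median of $\kappa$. With probability at least $0.89$ we have $j_0\le n/100$, and the conditional probability that \eqref{double} fails is at most $0.03$. Suppose that this is so, and let $y$ be the conditional probability that $\kappa\ge j_0/(4B)$. The corresponding events for $\kappa'$ and $\kappa''$ also have conditional probability $y$, and they depend on disjoint samples of size at most $n/100$. Both occur if $\kappa\ge j_0$ and \eqref{double} holds. By \eqref{kneser},
\[
0.47\le y^2+1/396,
\]
so that $y\ge0.68$. The event $j_0/(4B)\le\kappa\le j_0$ thus has conditional probability at least $0.18$. We combine this with \eqref{age}, and redefine $j_0$ to be $1$ where it exceeds $n$. Since $0.18\cdot0.89-0.002>1/8$, the lemma follows.

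Further steps erase the information that the unordered steps carry about a stopping time. This can happen to an appreciable extent on only a few scales.

\begin{lemma}\label{l3}
Let $\zeta'$ be a stopping time, and let $\cD$ be a set of at most $D$ powers of $K$. Put $b_k^\delta=A_k\one[k-\delta<\zeta'\le k]$. Then
\[
\sum_{\delta\in\cD}\delta^{-1}\sum_{k\ge0}\|b_k^\delta-A_{k+K^6\delta}b_k^\delta\|^2\lesssim\bP(\zeta'<\infty).
\]
\end{lemma}

\noindent\emph{Proof of Lemma \ref{l3}}. Put $m'=\bP(\zeta'<\infty)$ and $\Delta_n=A_n-A_{n+1}$. Let $\pi_n$ interchange $\xi_{n+1}$ and $\xi_{n+2}$, and consider the contraction $V_n=\frac{n+1}{n+2}A_{n+1}\pi_n$. If $Y$ depends only upon $X_0,\xi_1,\dots,\xi_n$, then
\begin{equation}\label{swap}
\Delta_{n+1}Y=V_n\Delta_nY .
\end{equation}
To verify this we may take $Y$ symmetric. Let $Y_{ij}$ be its value on the first $n+2$ steps with the $i$-th and $j$-th omitted. Let $Y_i$ be the mean of $Y_{ij}$ over $j\ne i$, and $\overline Y$ the mean of the $Y_i$. Then $\Delta_{n+1}Y=Y_{n+2}-\overline Y$, while $\pi_n\Delta_nY=Y_{n+1,n+2}-Y_{n+1}$. The projection $A_{n+1}$ takes the latter to $Y_{n+2}-(n+1)^{-1}\sum_{i\le n+1}Y_i$, which equals $\frac{n+2}{n+1}(Y_{n+2}-\overline Y)$.

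Put $B_k=A_k\one[\zeta'\le k]$ and $d_k=\Delta_kB_k$. Since $0\le A_{k+1}B_k\le B_{k+1}\le1$,
\[
\|d_k\|^2\le\|B_k\|^2-\|B_{k+1}\|^2+2\bP(\zeta'=k+1).
\]
The sequence $d=(d_k)$ therefore has $\|d\|^2\le2m'$. On square-summable sequences define a contraction $V$ by $(Vd)_0=0$, $(Vd)_{k+1}=V_kd_k$. By \eqref{swap}, $(V^id)_k=\Delta_k\one[\zeta'\le k-i]$.

Here and below write
\[
U_r(z)=r^{-1}(1+z+\dots+z^{r-1}).
\]
Take $r=\lceil\delta/D\rceil$, and let $\beta_k$ be the mean of $\one[k-i-\delta<\zeta'\le k-i]$ over $0\le i<r$. Then $\sum_k\|b_k^\delta-A_k\beta_k\|^2\le2\delta m'/D$, so we may replace $b_k^\delta$ by $A_k\beta_k$ at a total cost $O(m')$. By \eqref{swap} again,
\[
\delta^{-1}\sum_k\|(A_k-A_{k+K^6\delta})\beta_k\|^2\le K^6\sum_k\|\Delta_k\beta_k\|^2=K^6\|(1-V^\delta)U_r(V)d\|^2 .
\]
On the unit circle $|(1-z^\delta)U_r(z)|\ll\min(y,1,D/y)$, where $y=\delta|1-z|$. The squares of these bounds have sum $O(\log D)$ over $\delta$. An application of \eqref{nagy} completes the proof.

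In what follows $\E$ denotes the mean over independent $\eta,\eta'$ of law $\mu^h$.

\begin{lemma}\label{l4}
Let $k\ge2h\ge2$. Consider finitely many integers $k_\alpha\ge k$ and functions $\psi_\alpha\ge0$ of $X_0,\xi_1,\dots,\xi_{k_\alpha-2h}$, the indices $\alpha$ being partitioned into classes $J$. Put
\[
g_J(x)=\sum_{\alpha\in J}\bE(\psi_\alpha^2;X_{k_\alpha-2h}=x),\qquad Z=\sum_Jg_J,\qquad\iota=\sum_\alpha\|\psi_\alpha-A_{k_\alpha}\psi_\alpha\|^2,
\]
and suppose that $Z\le s$. With $g_J'=P^hg_J$ and $g_J''=P^{2h}g_J$, define
\[
v_{J,x}(\eta)=\frac{g_J'(x-\eta)}{g_J''(x)}-1,\qquad\rho_J(x)=\E\min(v_{J,x}^2,|v_{J,x}|),
\]
both to be zero if $g_J''(x)=0$. Then
\[
\sum_J\sum_xg_J''(x)^2\rho_J(x)^2\ll\|(1-P^{2h})Z\|_2^2+s\iota+shk^{-1}\|Z\|_1 .
\]
\end{lemma}

\noindent\emph{Proof of Lemma \ref{l4}}. Denote the right-hand side by $\Sigma$. Let $\mathcal H$ be the finite-dimensional space of real functions of mean zero in $L^2(\mu^h)$. Operators on $\mathcal H$ are given the Hilbert--Schmidt inner product. For finitely many $x$ choose a positive semi-definite operator on $\mathcal H$, with kernel
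\[
Q_x(\eta,\eta')=\Xi_x(\eta)\cdot\Xi_x(\eta'),\qquad|\Xi_x(\eta)|^2\le s .
\]
Let $Q_x=0$ for the other $x$, and put $\|Q\|^2=\sum_x\E Q_x^2$.

For a given $\alpha$ we regard $Q$ and $\Xi$ as functions of the path. We take $x=X_{k_\alpha}$, we take $\eta$ to be the sum of the last $h$ of the first $k_\alpha$ steps, and $\eta'$ to be the sum of the preceding $h$. Then
\[
\sum_\alpha\bE\psi_\alpha^2Q=\sum_x\E Z(x-\eta-\eta')Q_x(\eta,\eta')\le\|(1-P^{2h})Z\|_2\|Q\| .
\]
Indeed, we may centre $Z(x-\eta-\eta')$ in each of $\eta$ and $\eta'$ and apply Plancherel's theorem, a character having variance $1-\omega^{2h}$ under $\mu^h$. Moreover $\sum\bE\psi_\alpha^2Q^2\le s\|Q\|^2$. With $\bar\psi_\alpha=A_{k_\alpha}\psi_\alpha$, the identity $\bar\psi^2-\psi^2=2\psi(\bar\psi-\psi)+(\bar\psi-\psi)^2$ now yields
\[
\sum_\alpha\bE\bar\psi_\alpha^2Q\le\big(\|(1-P^{2h})Z\|_2+2(s\iota)^{1/2}\big)\|Q\|+s\iota .
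\]

There are $r=\lfloor k/h\rfloor$ disjoint blocks of $h$ steps among the first $k_\alpha$. Averaging $\Xi$ over these blocks and applying Jensen's inequality, we find that $|A_{k_\alpha}\Xi|^2\le A_{k_\alpha}Q+2s/r$. Since $\bar\psi_\alpha$ is symmetric,
\begin{equation}\label{psd}
\sum_\alpha\bE\bar\psi_\alpha^2|A_{k_\alpha}\Xi|^2\ll\Sigma^{1/2}\|Q\|+\Sigma .
\end{equation}

Fix $J$ and $x$, and write $[Y]$ for $\sum_{\alpha\in J}\bE(Y_\alpha;X_{k_\alpha}=x)$. Thus $[\psi^2]=g''$ and $[\psi^2\Xi]=g''\,\E(v\,\Xi_x)$. Put $g^+=g''+[\bar\psi^2]$ and $e=[(\psi-\bar\psi)^2]$. By the Cauchy--Schwarz inequality,
\[
|[\psi^2\Xi]|^2\le2g^+[\bar\psi^2|A\Xi|^2]+4sg^+e .
\]
Omitting the classes with $g''=0$, set $y_J=g''(g^+)^{-1/2}v\in\mathcal H$ and $M_x=\sum_Jy_J\otimes y_J$. The quantities $e$ have sum $\iota$. Hence \eqref{psd} gives $\sum_x\langle M_x,Q_x\rangle\ll\Sigma^{1/2}\|Q\|+\Sigma$. It follows that $\sum_x\ell_x\ll\Sigma$, where
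\[
\ell_x=\max\{\langle M_x,Q\rangle-\|Q\|^2:\ Q\succeq0,\ Q(\eta,\eta)\le s\text{ for all }\eta\}.
\]

This is a concave maximisation problem whose constraints $Q(\eta,\eta)\le s$ hold strictly at $Q=0$. It therefore has Lagrange multipliers $d(\eta)\ge0$. Let $M'$ be the operator on $\mathcal H$ with quadratic form $\sum d(\eta)c(\eta)^2$, and let $M^+$ be the positive part of $M_x-M'$. Then
\[
\ell_x=\tfrac14\|M^+\|^2+s\sum d(\eta),\qquad M_x\preceq M^++M' .
\]
The map $c\mapsto(\langle y_J,c\rangle)_J$ is thus a contraction applied to $((M^+)^{1/2}c,(M')^{1/2}c)$. Accordingly $y_J=y_J'+y_J''$, with $\sum y_J'\otimes y_J'\preceq M^+$ and $\sum y_J''\otimes y_J''\preceq M'$. In particular $\sum|y_J'|^4\le4\ell_x$, and $\langle y_J'',c\rangle^2\le4\ell_x/s$ whenever $|c|\le2$ pointwise.

Let $c$ be $\min(v,1)$ less its mean. As $v\ge-1$ and $\E v=0$, we have $|c|\le2$, $\E c^2\le\rho$ and $\E vc=\rho\le2$. If $g^+\le5g''$, then
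\[
(g''/5)^{1/2}\rho\le\langle y_J,c\rangle\le|y_J'|\rho^{1/2}+2(\ell_x/s)^{1/2},
\]
whence $(g''\rho)^2\ll|y_J'|^4+g''\ell_x/s$. Since $\sum_Jg_J''\le s$, these classes contribute $O(\ell_x)$. If $g^+>5g''$, the triangle inequality gives $g''\le e$, and so $(g''\rho)^2\le4se$. Summation over $J$ and $x$ establishes the lemma.

We now construct the functions to which these lemmas will be applied.

Take $\theta$ from Lemma \ref{l2}, and remove from $S$ the exceptional points of Lemma \ref{l1}. For given $\zeta$, only $O(K^4)$ members $n$ of $\cN_N$ satisfy $0\le n-\zeta\le K^4(1+n/N)$, because the members from $\zeta$ onwards are spaced at least $\max(1,\zeta/N)$ apart. After removing a further $O(K^4m)$ points, we may therefore suppose that, with $n=\tau(x)$,
\begin{equation}\label{young}
\bP^*\big(\gamma\le K^4(1+n/N)\big)\le1/16 .
\end{equation}

For a power of two $H$, let $S_H$ consist of the remaining points with $H\le\tau(x)<2H$. Let $\zeta'=\zeta$ if $H/2\le\zeta<2H$, and $\zeta'=\infty$ otherwise. The numbers $m_H=\bP(\zeta'<\infty)$ have sum at most $2m$. Since $\varepsilon$ is arbitrary, Theorem \ref{t1} will follow from
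\begin{equation}\label{goal}
|S_H|\lesssim D^{1/2}m_H .
\end{equation}

Fix $H$. We work with functions on $G\times\Z$. The operator $P$ acts on the first variable, and $\sigma F(x,k)=F(x,k-1)$. Let $a$ be the indicator function of $\{(x,\tau(x)):x\in S_H\}$. With $b_k^\delta$ as in Lemma \ref{l3}, put
\[
\varphi_\delta(x,k)=\delta^{-1}\bE\big((b_k^\delta)^2;X_k=x\big),
\]
which is zero for $k<H/2$. Since $0\le b_k^\delta\le1$, it follows from \eqref{w} that $\varphi_\delta\le R/\delta$. Also $\|\varphi_\delta\|_1\le m_H$.

Let $x\in S_H$ and $n=\tau(x)$. Put $\pi_\delta=A_n\one[2K^2\delta\le n-\zeta'\le K^4\delta]$. The inequalities of Jensen and of Cauchy--Schwarz show that
\[
\sum_{K^2\delta\le L\le K^4\delta}P^L\sigma^L\varphi_\delta(x,n)\ge\delta^{-1}\sum_L\bE\big((A_nb^\delta_{n-L})^2;X_n=x\big)\ge K^{-4}\bE(\pi_\delta^2;X_n=x).
\]
Choose the power $\delta$ of $K$ for which $K^3\delta<j_0\le K^4\delta$. By Lemma \ref{l2} and \eqref{young}, with $\bP^*$-probability at least $1/16$ we have $1+H/N<\delta\le H$ and $2K^2\delta\le n-\zeta'\le K^4\delta$. As $j_0$ is symmetric, the sum of the $\pi_\delta^2$ over $1+H/N<\delta\le H$ has $\bP^*$-mean at least $1/256$.

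There are at most $D$ powers of $K$ in this range. Divide them into six geometric progressions of ratio $K^6$. One of these, $\cD$ say, satisfies
\begin{equation}\label{hits}
|S_H|\lesssim\sum_{\delta\in\cD}\ \sum_{K^2\delta\le L\le K^4\delta}\langle P^L\sigma^L\varphi_\delta,a\rangle .
\end{equation}
From now on sums over $\delta$ are taken over $\cD$, and $\delta^+=K^6\delta$. The definitions below apply also to the term of the progression that follows the last member of $\cD$.

Define
\begin{gather*}
W_\delta=\prod_{\delta'\le\delta}U_{\delta'}(P)U_{\delta'}(\sigma),\qquad\Phi_\delta=W_\delta\varphi_\delta,\qquad\Theta_\delta=W_\delta U_\delta(P\sigma)a,\\
\cK_\delta=U_{\delta^+}(P)U_{\delta^+}(\sigma)U_{K^6}(P^\delta\sigma^\delta),
\end{gather*}
the product being over the progression. Thus $W_\delta$ is an average of operators $P^i\sigma^l$ with $0\le i,l<2\delta$. As $\sum_ka(x,k)\le1$,
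\begin{equation}\label{bounds}
\sum_k\Theta_\delta(x,k)\le1,\qquad\delta\Theta_\delta\le1,\qquad\delta\Phi_\delta\le R .
\end{equation}
Moreover
\begin{equation}\label{cons}
\Theta_{\delta^+}=\cK_\delta\Theta_\delta,\qquad\sum_\delta\|\Phi_{\delta^+}-\cK_\delta\Phi_\delta\|_1\lesssim m_H .
\end{equation}
The first relation is an identity. For the second, note that $b_k^{\delta^+}=\sum_{0\le i<K^6}A_kb^\delta_{k-i\delta}$, and that the square of this sum is at least the sum of the squares of its terms. So the negative part of $\varphi_{\delta^+}-U_{K^6}(P^\delta\sigma^\delta)\varphi_\delta$ has norm at most $\delta^{-1}\sum_k\|b_k^\delta-A_{k+\delta^+}b_k^\delta\|^2$. Lemma \ref{l3} bounds the sum of these norms. The total masses of the differences telescope, so the norms of the positive parts have a sum larger by at most $m_H$.

Let $s>0$. To a pair $(\Phi,\Theta)$ of non-negative functions attach
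\[
\Lambda=\Phi+s\Theta,\qquad t=\Phi/\Lambda,\qquad F=\Phi(1-t)^2,\qquad\cJ(\Phi,\Theta)=\sum\Lambda t^2,
\]
with $t=0$ where $\Lambda=0$. Note that $F\le\min(\Phi,s\Theta)$.

For the pair $(\Phi_\delta,\Theta_\delta)$ we write $F=F_\delta$. If $\cA$ is an average of translations, a subscript $\cA$ refers to the pair $(\cA\Phi_\delta,\cA\Theta_\delta)$. Put
\[
\Gamma(\cA)=\cJ(\Phi_\delta,\Theta_\delta)-\cJ(\cA\Phi_\delta,\cA\Theta_\delta),\qquad\Gamma_\delta=\Gamma(\cK_\delta),\qquad e_\delta=\|F_{\delta^+}-\cK_\delta F_\delta\|_1 .
\]
Since $t_\cA$ is a weighted mean of values of $t$, we have, in terms of the kernel of $\cA$,
\begin{equation}\label{var}
\Gamma(\cA)=\sum_{z,z'}\cA(z,z')\Lambda(z')\big(t(z')-t_\cA(z)\big)^2,\qquad\|\cA F_\delta-F_\cA\|_1\le2\Gamma(\cA).
\end{equation}
The inequality follows from Taylor's theorem for $t(1-t)^2$.

\begin{lemma}\label{l5}
Uniformly in $s$, $\sum_\delta(\Gamma_\delta+e_\delta)\lesssim m_H$. If $\cA$ is an average of operators $P^I\sigma^L$ with $0\le I,L\le\delta^+/2$, then $\Gamma(\cA)\le4\Gamma_\delta$.
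\end{lemma}

\noindent\emph{Proof of Lemma \ref{l5}}. Both $\Lambda t^2$ and $F$ are $1$-Lipschitz functions of $\Phi$, and $0\le\cJ(\Phi_\delta,\Theta_\delta)\le m_H$. Telescoping and \eqref{cons} bound the sum of the $\Gamma_\delta$. Then \eqref{cons} and \eqref{var} bound that of the $e_\delta$.

The functional $\cJ$ is convex and translation invariant. Hence $\Gamma$ is non-negative and concave, and $\Gamma(\cA'\cA)\ge\Gamma(\cA)$. Finally, $U_{\delta^+}(P)U_{\delta^+}(\sigma)$ is a convex combination of $U_{\delta^+/2}(P)U_{\delta^+/2}(\sigma)\cA$, with weight $1/4$, and another average. This gives the second assertion.

Let $\mathcal R_\delta$ be the set of integer pairs $(I,L)$ with $2K\delta\le I,L\le K^5\delta$.

\begin{lemma}\label{l6}
Uniformly in $s$,
\[
\sum_\delta\delta^{-1}\sum_{(I,L)\in\mathcal R_\delta}\langle P^I\sigma^LF_\delta,F_\delta\rangle\lesssim sD^{1/2}m_H .
\]
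\end{lemma}

\noindent\emph{Proof of Lemma \ref{l6}}. Put $h=\delta/K$ and $Z_\delta(x)=\sum_kF_\delta(x,k)$. By \eqref{bounds}, $Z_\delta\le s$, and clearly $\|Z_\delta\|_1\le m_H$. Moreover
\[
\|Z_{\delta^+}\|_2^2\le\|U_{\delta^+}(P)Z_\delta\|_2^2+2se_\delta,\qquad1-U_{\delta^+}(\omega)^2\ge\tfrac12(1-\omega^{2h}).
\]
Telescoping gives
\begin{equation}\label{flat}
\sum_\delta\|(1-P^{2h})Z_\delta\|_2^2\lesssim sm_H .
\end{equation}

For each $\delta$ choose a partition of $\Z$ into intervals $J$, and put $F_J(x)=\sum_{k\in J}F_\delta(x,k)$. We claim that
\begin{equation}\label{dir}
\sum_\delta\sum_J\langle P^{2\delta}(1-P^h)F_J,F_J\rangle\lesssim sD^{1/2}m_H .
\end{equation}

Write $W_\delta=\sum c_{il}P^i\sigma^l$. We apply Lemma \ref{l4} to the indices $\alpha=(k,i,l)$ for which $c_{il}b^\delta_{k-l}$ does not vanish identically, classified by the interval $J$ containing $k$. We take
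\[
k_\alpha=k-l+i+\delta+h\ge H/2,\qquad\psi_\alpha=(c_{il}/\delta)^{1/2}\,b^\delta_{k-l}\,\big(1-t(X_{k-l+i},k)\big).
\]
Then $g_J=P^{\delta-h}F_J$ and $g_J'=P^\delta F_J$. To bound $\iota$, put $\cA=P^{\delta+h}$ and compare $\psi_\alpha$ with the symmetric function
\[
(c_{il}/\delta)^{1/2}(A_{k_\alpha}b^\delta_{k-l})\big(1-t_\cA(X_{k_\alpha},k)\big).
\]
By \eqref{var} and the inequality $\Phi_\delta\le\Lambda$,
\[
\iota\le2\delta^{-1}\sum_k\|b_k^\delta-A_{k+\delta^+}b_k^\delta\|^2+2\Gamma(P^{\delta+h}).
\]
Lemmas \ref{l3} and \ref{l5} show that these bounds have sum $\lesssim m_H$. Also $\sum_\delta h/H\ll1$. With \eqref{flat}, Lemma \ref{l4} gives
\[
\sum_{\delta,J,x}(g_J''\rho_J)^2\lesssim sm_H .
\]
For each $\delta$ we have trivially $\sum_{J,x}(g_J'')^2\le sm_H$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{root}
\sum_{\delta,J,x}(g_J'')^2\rho_J\lesssim sD^{1/2}m_H .
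\end{equation}

The symmetry of $\mu$ shows that
\[
\langle(1-P^h)g_J',g_J'\rangle=\sum_x\E\big(g_J'(x)-g_J'(x-\eta)\big)_+^2\le2\sum_x(g_J'')^2\rho_J+2\|(1-P^h)g_J'\|_2^2 .
\]
Considering separately $\omega^h\ge3/4$ and $\omega^h<3/4$, we see that
\[
2(1-\omega^h)^2\omega^{2\delta}\le\tfrac12(1-\omega^h)\omega^{2\delta}+2(3/4)^{2K}.
\]
The term $2\|(1-P^h)g_J'\|_2^2$ may therefore be absorbed on the left, with an error $O(D^{-1}\|F_J\|_2^2)$. These errors have sum $O(sm_H)$, and \eqref{dir} follows from \eqref{root}.

For a positive integer $\Delta$ and a real polynomial $\Pi$ in $P$, put
\[
\mathcal B_\Delta(\Pi)=\sum_{k,k'}\Big(1-\frac{|k-k'|}\Delta\Big)_+\langle\Pi F_\delta(\cdot,k),F_\delta(\cdot,k')\rangle,\qquad\mathcal C_\Delta=2\mathcal B_{2\Delta}-\mathcal B_\Delta .
\]
The first form is the mean of $\sum_J\langle\Pi F_J,F_J\rangle$ over the partitions of $\Z$ into intervals of length $\Delta$. In the second, the weight attached to $(k,k')$ lies in $[0,1]$. It is $1$ for $|k-k'|\le\Delta$ and $0$ for $|k-k'|\ge2\Delta$. Hence, for $2K\delta\le I\le K^5\delta$,
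\begin{equation}\label{trap}
\sum_{2K\delta\le L\le K^5\delta}\langle P^I\sigma^LF_\delta,F_\delta\rangle\le\mathcal C_{\delta^+}(P^I)-\mathcal C_{K\delta}(P^I).
\end{equation}

Let $E_\delta=\mathcal C_{K\delta}(P^{2\delta})$, so that $0\le E_\delta\le sm_H$. In $E_{\delta^+}$ we may replace $F_{\delta^+}$ by $\cK_\delta F_\delta$ with an error of at most $2se_\delta$. The operator $\cK_\delta$ is an average of operators $P^i\sigma^l$ with $0\le i,l<2\delta^+$. After two such shifts, a pair with $|k-k'|\le2\delta^+$ still has weight $1$ in $E_{\delta^+}$. All the terms being non-negative,
\[
\mathcal C_{\delta^+}(\Pi)\le E_{\delta^+}+2se_\delta
\]
for a certain average $\Pi$ of powers $P^i$ with $2\delta^+\le i\le6\delta^+$.

The multipliers of $P^I-\Pi$ and $P^I-P^{2\delta}$ are at most $6K^7\omega^{2\delta}(1-\omega^h)$ in absolute value. So the right-hand side of \eqref{trap} does not exceed
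\[
E_{\delta^+}-E_\delta+2se_\delta+12K^7\sum_{\Delta\in\{K\delta,2K\delta,\delta^+,2\delta^+\}}\mathcal B_\Delta\big(P^{2\delta}(1-P^h)\big).
\]
This bound is non-negative and independent of $I$, which takes at most $K^5\delta$ values. Its sum over $\delta$ is $\lesssim sD^{1/2}m_H$, by telescoping, Lemma \ref{l5} and \eqref{dir}. This proves the lemma.

\noindent\emph{Completion of the proof of Theorem \ref{t1}}. We first separate the two exponents in \eqref{hits}. Let $q=\lceil1/\varepsilon\rceil$ and $\mathcal E_L=(1-U_\delta(P))^qP^L$. Since $0\le1-U_\delta(\omega)\le\delta(1-\omega)$,
\[
\Big\|\sup_{L\ge K^2\delta}|\mathcal E_L\varphi_\delta|\Big\|_2\le\sum_{L\ge K^2\delta}\|(1-P)\mathcal E_L\varphi_\delta\|_2\ll_qK^{-2q}(m_H/\delta)^{1/2}.
\]
For each $\delta$ at most $K^4\delta|S_H|$ points $(x,\tau(x)-L)$ occur in \eqref{hits}, and $K^{2q}\ge D^2$. The total contribution of the $\mathcal E_L$ is therefore $\lesssim D^{-1}(m_H+|S_H|)$.

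The polynomial $1-(1-U_\delta)^q$ has degree less than $q\delta$, and its coefficients are at most $2^q/\delta$ in absolute value. Further, $\langle P^I\sigma^L\Phi_\delta,\Theta_\delta\rangle$ is an average of the non-negative numbers $\langle P^{I+i}\sigma^{L+l}\varphi_\delta,a\rangle$ over $0\le i<5\delta$, $|l|<3\delta$, with weights independent of $I$ and $L$. Consequently
\begin{equation}\label{avg}
|S_H|\lesssim\sum_\delta\delta^{-1}\sum_{(I,L)\in\mathcal R_\delta}\langle P^I\sigma^L\Phi_\delta,\Theta_\delta\rangle+D^{-1}(m_H+|S_H|).
\end{equation}

Fix $\delta$ and $\cA=P^I\sigma^L$, and drop the subscript $\delta$ from $\Phi$, $\Theta$ and $F$. Let $s$ run through the powers of two in $[D^{-2},D]$, the least being $s_0$ and the greatest $s_1$. For each $s$ put
\[
\Omega=\frac{\Lambda\Lambda_\cA}{\Lambda+\Lambda_\cA}(t-t_\cA)^2 .
\]
Direct calculation gives $\|\Omega\|_1=2\Gamma(\frac12(1+\cA))-\Gamma(\cA)$, which is at most $8\Gamma_\delta$ by Lemma \ref{l5}. We claim that, pointwise,
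\begin{equation}\label{point}
\delta(\cA\Phi)\Theta\ll s_0\Theta+s_1^{-1}\Phi+\sum_s\big(\Omega+s^{-1}\delta F_\cA F\big).
\end{equation}

If $\cA\Phi\le s_0\cA\Theta$, the first term suffices, by \eqref{bounds}. Otherwise take the largest $s$ with $s\cA\Theta\le\cA\Phi$. Then $t_\cA\ge1/2$. Also $\delta\cA\Phi\le2s$, by \eqref{bounds} and the inequality $s_1\ge R$. Thus
\[
\delta(\cA\Phi)\Theta\le\min(\cA\Phi,2s\Theta)\le2\min(\Lambda,\Lambda_\cA),
\]
and this is $O(\Omega)$ if $|t-t_\cA|\ge1/4$.

Suppose then that $|t-t_\cA|<1/4$, so that $s\Theta\le3\Phi$. If $s=s_1$, the second term of \eqref{point} suffices. If $s<s_1$, then $t_\cA\le2/3$ and $t\le11/12$, whence $F_\cA\gg\cA\Phi$ and $F\gg s\Theta$. This proves \eqref{point}.

Since $\delta F\le s$, the inequality in \eqref{var} allows us to replace $F_\cA$ by $\cA F$ on summing \eqref{point}:
\[
\delta\langle\cA\Phi,\Theta\rangle\ll D^{-2}|S_H|+D^{-1}m_H+\sum_s\big(\Gamma_\delta+s^{-1}\delta\langle\cA F,F\rangle\big).
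\]
There are at most $K^{10}\delta^2$ pairs in $\mathcal R_\delta$, at most $D$ values of $\delta$, and $O(\log D)$ values of $s$. Substituting into \eqref{avg} and applying Lemmas \ref{l5} and \ref{l6}, we obtain
\[
|S_H|\lesssim D^{1/2}m_H+D^{-1}|S_H| .
\]
For small $\varepsilon$ and large $N$ the implied factor $C_\varepsilon K^c$ is at most $D/2$. As $S_H$ is finite, \eqref{goal} follows, and with it Theorem \ref{t1}.

\section{Proof of Theorem \ref{t2}}

Take $\lambda=1$, and let $P$ be convolution with $\mu^2$. Let $q\ge2$ be an integer and $N$ the least power of two exceeding $32q^2$. Consider the intervals $[n_0,n_0+2^l]$, where $n_0=k2^l$, $8\le k<16$ and $l\ge0$. They cover the integers from $8$ onwards.

On such an interval
\[
P^ng=\sum_{j\ge0}\binom{n-n_0}j(P-1)^jP^{n_0}g .
\]
The terms with $j\le q$ form a polynomial in $n$. The remainder is bounded, on all the intervals at once, by
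\[
g^*=\sum_{j>q}8^{-j}\Big(\sum_{n_0}\big|n_0^j(j!)^{-1}(1-P)^jP^{n_0}g\big|^2\Big)^{1/2}.
\]
The multipliers in the inner sum are at most $y^je^{-y}/j!$, where $y=n_0(1-\omega)$ runs through eight geometric progressions of ratio $2$. Their squares have a sum bounded uniformly in $j$ and $\omega$. Hence $\|g^*\|_2\ll8^{-q}\|g\|_2$.

Either $\cN_N$ contains every integer of the interval, or it contains points dividing the interval into $N/16$ equal parts. In the latter case A.~A.~Markov's inequality $\max|p'|\le2q^22^{-l}\max|p|$ shows that a polynomial $p$ of degree at most $q$ is bounded by twice its maximum on those points. Therefore
\[
\sup_{n\ge0}|P^ng|\le2\sup_{n\in\cN_N}|P^ng|+3g^* .
\]
We apply this, together with Theorem \ref{t1}, to $g$ and to $\mu*g$. If $|g|\le2^q$ and $0<y\le1$, the result is
\begin{equation}\label{height}
\#\Big\{x:\sup_n|\mu^n*g(x)|>y\Big\}\ll_\varepsilon y^{-2}(\log q)^{(1+\varepsilon)/2}\|g\|_1 .
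\end{equation}

Let $q_i=2^{2^i}$. Let $f_1$ be the part of $f$ where $|f|\le2^{q_1}$, and for $i\ge2$ let $f_i$ be the part where $2^{q_{i-1}}<|f|\le2^{q_i}$. Apply \eqref{height} to $f_i$ with $y=(2i^2)^{-1}$. These values of $y$ have sum less than $1$, so the set in Theorem \ref{t2} has cardinality
\[
\ll_\varepsilon\sum_ii^42^{i(1+\varepsilon)/2}\|f_i\|_1\ll_\varepsilon\sum_x\Psi_\varepsilon(|f(x)|).
\]

\section{Proof of Theorem \ref{t3}}

If $|f(x)|>\lambda|G|$ for some $x$, then $|G|\le\lambda^{-1}\|f\|_1$ and there is nothing to prove. Otherwise Theorem \ref{t2} gives the first assertion.

On the cube, let $P$ resample one coordinate chosen at random. This is convolution with a symmetric probability measure on $(\Z/2\Z)^n$. The noise operators are $\exp(tn(P-1))$, $t\ge0$, and each is an average of powers of $P$.

\section{Proof of Theorem \ref{t4}}

We use Calder\'on's transference argument \cite{Ca}. Suppose first that $\mu$ has finite support and that $n$ is restricted to a finite range. Let the finite set $E\subset G$ contain the supports of the corresponding $\mu^n$. For a finite set $E'$, apply Theorem \ref{t2} to the function $g\mapsto f(T_gx)\one_{E+E'}(g)$ and integrate over $x$. Along a F{\o}lner sequence $|E+E'|/|E'|\to1$, and so the inequality of Theorem \ref{t2} holds on the probability space. Approximation removes the restrictions on $\mu$ and on $n$.

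Let $f_k=f\one[|f|\le k]$. By Theorem \ref{stein}, the sequences $\mu^{2n}f_k$ and $\mu^{2n+1}f_k$ converge almost everywhere. The set on which either of the corresponding sequences for $f$ has limiting oscillation greater than $2\lambda$ therefore has measure at most
\[
C_\varepsilon\int\Psi_\varepsilon(|f-f_k|/\lambda).
\]
For each $\lambda>0$ this tends to zero as $k\to\infty$, by dominated convergence.

\section{Concluding Remarks}

The exponent $1/2$ enters only at \eqref{root}. Lemma \ref{l4} controls the square of the relative fluctuation $\rho$, whereas the maximal function calls for its first power. The unfavourable case is thus that of fluctuations which are small on each scale but present on very many scales. Can a symmetric random walk on an abelian group produce such fluctuations in a way that makes the constant in Theorem \ref{t1} unbounded?

If it cannot, is there a form of Lemma \ref{l4} that treats widely separated scales simultaneously?

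\end{document}
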